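\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemm}[Prop]{Lemma}
\newtheorem{Th}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Folk}[Prop]{Folklore}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\AL}{\mathbf{A}}
\newcommand{\RL}{\mathbf{R}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\ACT}{\mathrm{ACT}_\omega}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\bs}{\backslash}
\newcommand{\meet}{\mathbin{\&}}
\newcommand{\le}{}
\renewcommand{\le}{\leqslant}
\newcommand{\pres}[2]{\langle #1 \mid #2 \rangle}

\begin{document}

\title{A Higman Embedding Theorem for Infinitary Action Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reasoning from finitely many hypotheses in $*$-continuous Kleene algebras and action lattices is known to be $\Pi^1_1$-complete. We determine which theories such hypotheses can express. A finitely generated $*$-continuous Kleene algebra embeds into a finitely presented one if and only if its word problem is $\Pi^1_1$. The same holds for $*$-continuous action lattices without the constant $0$, and, with $\Sigma^0_1$ in place of $\Pi^1_1$, for residuated lattices. Hence, in finitely many variables and without $0$, the theories conservatively axiomatized by a single formula under the exponential are exactly the $\Pi^1_1$ ones. We also characterize Kleene algebras with hyperarithmetical word problem by embeddings into simple algebras, and show that the algebra of relations computably enumerable in $D$ is finitely presented exactly when $D$ is a $\Pi^0_2$ singleton. Finally, we prove that the embedding theorem fails in the presence of exchange, although exchange does not lower complexity.
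\end{abstract}

\section{Algebraic introduction}

Action lattices~\cite{Pratt,Kozen94} bring together the iteration of Kleene algebra and the two divisions of the Lambek calculus~\cite{Lambek}. When iteration is required to be the supremum of powers, their logic is infinitary action logic, $\ACT$. In applications this logic comes with hypotheses, such as the rules of a grammar or facts about atomic programs. The exponential modality of linear logic allows one to move finitely many hypotheses into the sequent itself. The resulting calculus, ${!}\ACT$, was introduced by Kuznetsov and Speranski~\cite{KS}.

The complexity of these systems is well understood. The pure logic is $\Pi^0_1$-complete~\cite{Buszkowski,Palka}. Entailment from finitely many hypotheses is $\Pi^1_1$-complete already for $*$-continuous Kleene algebras~\cite{Kozen02}, and so is derivability in ${!}\ACT$~\cite{KS}. The lower bound survives commutativity~\cite{Kuznetsov}. In~\cite{KS} it was asked what lies between $\Pi^0_1$ and $\Pi^1_1$. The level $\omega^\omega$ of the hyperarithmetical hierarchy has since been reached by star-free hypotheses~\cite{KPS} and by multiplexing~\cite{Pshenitsyn}. Das and Pshenitsyn~\cite{DP} reach higher levels using calculi whose rules branch over computable ordinals.

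All these results say which decision problems can be \emph{coded} in the logic. They do not say which theories can be \emph{expressed} in it. Suppose that $T$ is an infinite set of sequents. Is there a finite set of hypotheses, possibly with auxiliary variables, which has exactly the same consequences as $T$ in the original variables? A hardness theorem is of no help here, since a reduction replaces sequents by unrelated ones. In algebraic terms, we are asking which algebras embed into finitely presented ones.

For groups, this is the step from the Novikov--Boone theorem to Higman's theorem~\cite{Higman}: a finitely generated group embeds into a finitely presented one iff its word problem is computably enumerable. Analogues are known for semigroups~\cite{Murskii}, rings~\cite{Belyaev} and lattice-ordered groups~\cite{Glass}; see the survey~\cite{KhS}. To our knowledge, none has been proved for Kleene algebras or residuated lattices.

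We prove such a theorem, with $\Pi^1_1$ taking the place of computable enumerability when iteration is present. Thus the upper bound of~\cite{KS} is the only obstacle to finite axiomatization. This is not an automatic consequence of high complexity: we show that the commutative logic, which is just as complex, is strictly less expressive.

Several ingredients have a history. The stack relations of Section~\ref{sec-emb} are those of Leavitt~\cite{Leavitt} and Cuntz~\cite{Cuntz}; Hopkins and Lei\ss~\cite{HL} used them in $*$-continuous Kleene algebras to represent context-free languages. Packing a countable algebra into one element, and recovering its members by conjugation, goes back to Neumann and Neumann~\cite{NN}; for a matrix form see~\cite{AAJZ}. Simple semirings of semilattice endomorphisms were studied in~\cite{Zumbragel}.

\section{Infinitary action logic with hypotheses}\label{sec-calc}

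We write $\oplus$ for join and $\meet$ for meet. Product is written as $\otimes$ or by juxtaposition. We consider three classes of algebras.
\begin{itemize}
\item $\KK$ is the class of \emph{$*$-continuous Kleene algebras}. These are idempotent semirings with operations $\otimes,\oplus,1,0$ and an operation ${}^*$ such that $xa^*y=\sup_n xa^ny$.
\item $\RL$ is the class of \emph{residuated lattices}. These have a lattice structure $\oplus,\meet$, a monoid structure $\otimes,1$, and divisions such that $ab\le c \iff b\le a\bs c\iff a\le c/b$.
\item $\AL$ is the class of \emph{$*$-continuous action lattices}, that is, residuated lattices with an operation $a^*=\sup_n a^n$. Here $xa^*y=\sup_n xa^ny$ follows by residuation.
\end{itemize}
The constant $0$ belongs to the signature of $\KK$ only. Proposition~\ref{zero} explains why.

Let $\VV$ be one of these classes, $Y$ a set of variables, and $H$ a set of inequalities between terms over $Y$. An equation counts as two inequalities. The algebra $\pres{Y}{H}$ consists of the terms over $Y$, two terms being identified when $H$ entails their equality in $\VV$. It belongs to $\VV$, because $\VV$ is closed under products and subalgebras. An algebra is \emph{finitely presented} if it has this form with $Y$ and $H$ finite. The \emph{word problem} of a finitely generated algebra is the set of true inequalities between terms in its generators.

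The calculus $\ACT$ has the rules of the multiplicative-additive Lambek calculus together with
\[
\frac{(\Gamma,A^n,\Delta\vdash C)_{n\in\NN}}{\Gamma,A^*,\Delta\vdash C}
\qquad\qquad
\frac{\Pi_1\vdash A\quad\dots\quad\Pi_n\vdash A}{\Pi_1,\dots,\Pi_n\vdash A^*}\quad(n\geqslant 0).
\]
Derivations are well-founded trees. We use two facts from~\cite[Section~2.1]{KPS}. First, derivability from hypotheses in $\ACT$ coincides with entailment in $*$-continuous action lattices. (For $0$-free sequents it is immaterial whether the signature has $0$, by Folklore~\ref{completion} below.) Second, $\Gamma\vdash C$ is derivable from the hypothesis $\vdash H$ iff ${!}H,\Gamma\vdash C$ is derivable in ${!}\ACT$, where ${!}$ admits weakening, contraction and exchange. The completeness theorem for $\KK$ is in~\cite[Section~5.2]{KS}.

It is convenient to regard every basic operation as binary, so that ${}^*$ ignores its second argument and constants ignore both.

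\begin{Def}
A set of numbers is \emph{$\VV$-enumerable} if it is $\Pi^1_1$, for $\VV=\KK,\AL$, or $\Sigma^0_1$, for $\VV=\RL$. An algebra in $\VV$ is \emph{enumerable} if its elements can be listed as $a_0,a_1,\dots$, with repetitions allowed, so that for each basic operation $\circ$ the set
\[
R_\circ\ :=\ \{(i,j,k)\mid a_i\circ a_j=a_k\}
\]
is $\VV$-enumerable.
\end{Def}

Our main result is the following.

\begin{Th}\label{main}
Let $\VV$ be $\KK$, $\AL$ or $\RL$. Every enumerable algebra in $\VV$ embeds into a finitely presented one. A finitely generated algebra in $\VV$ embeds into a finitely presented one iff its word problem is $\VV$-enumerable.
\end{Th}

Section~\ref{sec-mach} collects standard facts. In Section~\ref{sec-emb} we prove Theorem~\ref{main} and translate it into the language of ${!}\ACT$. Section~\ref{sec-comp} deals with presentations of hyperarithmetical complexity. In Section~\ref{sec-fail} we show that the theorem fails if $0$ has to be preserved in $\AL$, and that it fails for commutative algebras. Section~\ref{sec-concl} lists what remains open.

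\section{Some computational machinery}\label{sec-mach}

The consequences of a $\Pi^1_1$ set of hypotheses form the least fixed point of a monotone $\Pi^1_1$-operator, and such fixed points are $\Pi^1_1$ (see~\cite[Sections~3.3 and~5.1]{KS}). For $\RL$, derivations are finite. This gives:

\begin{Folk}\label{upper}
The consequences in $\VV$ of a $\VV$-enumerable set of inequalities form a $\VV$-enumerable set, uniformly.
\end{Folk}

A \emph{quantale} is a complete lattice with a monoid operation which distributes over all joins. It has divisions, a star $a^*=\bigvee_n a^n$, and bounds $0$ and $\top$. So it can be viewed as a member of each of our classes.

\begin{Folk}\label{completion}
Every algebra in $\VV$ embeds into a quantale.
\end{Folk}

For $\KK$ this is the completion by $*$-ideals~\cite{Kozen90}. For $\AL$ and $\RL$ it is the Dedekind--MacNeille completion, which preserves products, divisions and all existing joins and meets~\cite{GJKO}. We also use the following fact~\cite{Kozen90}: for a regular expression $f$, in any algebra from $\KK$ we have
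\begin{equation}\label{words}
xfy\ =\ \sup\{xwy\mid w \text{ is a word in the language of } f\}.
\end{equation}

A \emph{machine} has counters $1,\dots,m$ and finitely many states. Each state $q$ carries one instruction, of one of four kinds:
\begin{itemize}
\item \emph{increment}: add $1$ to counter $r$ and go to $q'$;
\item \emph{test}: if counter $r$ is zero, go to $q'$; otherwise subtract $1$ from it and go to $q''$;
\item \emph{guess}: add an arbitrary natural number to counter $r$ and go to $q'$;
\item \emph{halt}.
\end{itemize}
A configuration $(q,c)$, where $c\in\NN^m$, is \emph{terminating} if no infinite run starts from it.

\begin{Folk}\label{machine}
For every $\Pi^1_1$ set $R\subseteq\NN^3$ there is a machine with a state $q$ such that, for all $c\in\NN^m$, the configuration $(q,c)$ is terminating iff $(c_1,c_2,c_3)\in R$. If $R$ is $\Sigma^0_1$, guesses are not needed.
\end{Folk}

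Indeed, by Kleene's normal form $x\in R$ iff $\forall f\,\exists n\,P(x,f{\restriction}n)$, with $P$ computable. The machine clears its auxiliary counters, guesses the values of $f$ one at a time, and halts as soon as $P$ holds.

Finally, $D\subseteq\NN$ is a \emph{$\Pi^0_2$ singleton} if $\{D\}$ is a $\Pi^0_2$ class. Equivalently, some oracle program halts on all inputs with oracle $D$, and with no other oracle.

\begin{Folk}[{\cite[Chapter II]{Sacks}}]\label{singleton}
For each notation $a\in\mathcal{O}$, the iterated jump $H_a$ is a $\Pi^0_2$ singleton. Every hyperarithmetical set is computable from some $H_a$.
\end{Folk}

\section{The embedding theorem}\label{sec-emb}

Fix an enumerable algebra $A=\{a_0,a_1,\dots\}$ in $\VV$. By Folklore~\ref{machine} there is one machine, with $m\geqslant3$ counters, which has for each basic operation $\circ$ a state $q_\circ$ recognizing $R_\circ$. For $\VV=\RL$ we take it without guesses.

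We define a finitely presented algebra $B$ by the relations (S0)--(S5) below. The intended model consists of matrices indexed by stacks of natural numbers. One generator, $G$, is the diagonal matrix whose entry is $a_n$ when $n$ is on top of the stack. A single relation between shifted copies of $G$ will express the whole table of an operation.

\subsection{Stacks}

For $\VV=\AL,\RL$ we first have to provide a zero. Add generators $0$ and $\top$, and the relations
\begin{equation}\tag{S0}
0\le y\le\top,\quad \top\top\le\top,\quad \top0\le0,\quad 0\top\le0,\quad 0\le00,\quad 0\bs\top\le\top,\quad \top/0\le\top,
\end{equation}
where $y$ ranges over $1$ and the finitely many generators introduced below. These relations make the interval $[0,\top]$ a subalgebra. For example, if $x,y\in[0,\top]$, then $x0\le\top0\le y$, whence $0\le x\bs y\le0\bs\top\le\top$. The interval contains the generators, so it is all of $B$. Thus $0$ is the least element, and $x0=0x=0$ for all $x$.

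Next come generators $u$ (push a zero), $s$ (increment the top entry), and their converses $v$ and $p$:
\begin{equation}\tag{S1}
uv=sp=1,\qquad up=sv=0,\qquad vu\oplus ps=1 .
\end{equation}
Put $J_n:=us^n$ and $\bar J_n:=p^nv$.

\begin{Lemm}\label{stack}
The relations \textup{(S1)} imply the following.
\begin{enumerate}
\item[a.] $J_n\bar J_n=1$, $\bar J_nJ_n\le1$, and $J_n\bar J_k=0$ for $n\ne k$.
\item[b.] If $Y=vXu\oplus pYs$, then $J_nY=XJ_n$ and $Y\bar J_n=\bar J_nX$.
\end{enumerate}
\end{Lemm}

\begin{proof}
Part (a) is immediate. For (b), multiply the equation by $u$ or $s$ on the left, and by $v$ or $p$ on the right. This gives $uY=Xu$, $sY=Ys$, $Yv=vX$ and $Yp=pY$.
\end{proof}

Add generators $G$ and $\tau$. For each $X\in\{u,v,s,p,G\}$ put $X_1:=X$ and add generators $X_2,\dots,X_m$, called the \emph{shifts} of $X$. The next relations are
\begin{gather}
X_{r+1}=vX_ru\oplus pX_{r+1}s\qquad(1\le r<m),\tag{S2}\\
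\tau=v\tau u\oplus p\tau s,\qquad G\le\tau,\qquad Gu_2=u_2G,\qquad Gs_2=s_2G.\tag{S3}
\end{gather}
The element which will represent $a_n$ is
\[
b_n\ :=\ J_nG\bar J_n .
\]

\begin{Lemm}\label{scalar}
The element $b_n$ commutes with all $J_k$ and $\bar J_k$. Moreover, $J_nG=b_nJ_n$ and $G\bar J_n=\bar J_nb_n$.
\end{Lemm}

\begin{proof}
By (S2), (S3) and Lemma~\ref{stack}(b),
\[
b_nu=J_nGu_2\bar J_n=J_nu_2G\bar J_n=ub_n ,
\]
and likewise $b_ns=sb_n$. Hence $b_n=(vu\oplus ps)b_n=vb_nu\oplus pb_ns$. The first claim now follows from Lemma~\ref{stack}(b).

Iterating the last equation of (S1), we get
\[
1\ =\ \bar J_0J_0\oplus\dots\oplus\bar J_nJ_n\oplus p^{n+1}s^{n+1}.
\]
Multiply this on the left by $J_nG$. We have $J_nG\le J_n\tau=\tau J_n$. Also $J_n\bar J_k=0$ for $k<n$, and $J_np^{n+1}=0$. So only one summand survives, and $J_nG=J_nG\bar J_nJ_n=b_nJ_n$. The other equation is symmetric: use $G\bar J_n\le\bar J_n\tau$ and $s^{n+1}\bar J_n=0$.
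\end{proof}

For $c\in\NN^m$ put $J_c:=J_{c_m}\cdots J_{c_1}$ and $\bar J_c:=\bar J_{c_1}\cdots\bar J_{c_m}$. Then $J_c\bar J_c=1$ and $\bar J_cJ_c\le1$. Applying Lemma~\ref{stack}(b) $r-1$ times gives
\begin{equation}\label{shift}
J_cX_r\ =\ J_{c_m}\cdots J_{c_r}\,X\,J_{c_{r-1}}\cdots J_{c_1},
\end{equation}
and symmetrically for $X_r\bar J_c$. Hence, by Lemma~\ref{scalar},
\begin{equation}\label{inter}
J_cG_r=b_{c_r}J_c\qquad\text{and}\qquad G_r\bar J_c=\bar J_cb_{c_r}.
\end{equation}

\begin{Lemm}\label{conj}
For every basic operation $\circ$ we have $J_c(G_1\circ G_2)\bar J_c=b_{c_1}\circ b_{c_2}$.
\end{Lemm}

\begin{proof}
Write $J,\bar J,x,y$ for $J_c,\bar J_c,b_{c_1},b_{c_2}$. For the constants, join and product, the claim follows at once from \eqref{inter} and $J\bar J=1$. For the star, use $JG_1^n\bar J=x^n$ and $*$-continuity.

For meet and divisions we check two inequalities:
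\[
J(G_1\circ G_2)\bar J\le x\circ y\qquad\text{and}\qquad \bar J(x\circ y)J\le G_1\circ G_2 .
\]
This suffices, because multiplying the second by $J$ and $\bar J$ gives the converse of the first. Note that $\bar JxJ=G_1\bar JJ\le G_1$, and similarly $\bar JyJ\le G_2$. For meet, both inequalities now follow by monotonicity. For left division they follow by residuation from
\begin{align*}
x\,J(G_1\bs G_2)\bar J&=JG_1(G_1\bs G_2)\bar J\le JG_2\bar J=y,\\
G_1\,\bar J(x\bs y)J&=\bar Jx(x\bs y)J\le\bar JyJ\le G_2 .
\end{align*}
Right division is symmetric.
\end{proof}

\subsection{Machines}

For each state $q$ add a generator $N_q$, which stands for non-termination. Depending on the instruction at $q$, add one of the relations
\begin{equation}\tag{S4}
\begin{aligned}
N_q&\le s_rN_{q'}&&\text{(increment)},&\qquad N_q&\le v_ru_rN_{q'}\oplus p_rN_{q''}&&\text{(test)},\\
N_q&\le s_r^*N_{q'}&&\text{(guess)},& N_q&\le0&&\text{(halt)}.
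\end{aligned}
\end{equation}

\begin{Lemm}\label{term}
If $(q,c)$ is terminating, then $J_cN_q=0$.
\end{Lemm}

\begin{proof}
By (S1) we have
\[
J_ns=J_{n+1},\qquad J_0vu=J_0,\qquad J_0p=0,\qquad J_{n+1}vu=0,\qquad J_{n+1}p=J_n .
\]
Multiply the relation for $q$ on the left by $J_c$, and use \eqref{shift} and, for a guess, $*$-continuity. We find that $J_cN_q$ is below the supremum of the elements $J_dN_{q_1}$, where $(q_1,d)$ ranges over the successors of $(q,c)$. The successor relation is well-founded on terminating configurations, so the claim follows by induction.
\end{proof}

The last relations are, for each basic operation $\circ$,
\begin{equation}\tag{S5}
G_1\circ G_2\ \le\ G_3\oplus N_{q_\circ},\qquad G_3\ \le\ (G_1\circ G_2)\oplus N_{q_\circ}.
\end{equation}
This completes the finite presentation of $B$. For $\VV=\RL$ it contains no star.

\begin{Prop}\label{hom}
The assignment $a_n\mapsto b_n$ is a well-defined homomorphism from $A$ to $B$.
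\end{Prop}

\begin{proof}
Suppose $a_i\circ a_j=a_k$, and let $c=(i,j,k,0,\dots,0)$. Then $(q_\circ,c)$ is terminating, so $J_cN_{q_\circ}=0$. Multiply (S5) by $J_c$ on the left and by $\bar J_c$ on the right. By Lemma~\ref{conj} and \eqref{inter} we obtain $b_i\circ b_j=b_k$. In particular, $a_i=a_k$ implies $a_i\oplus a_i=a_k$, and so $b_i=b_k$.
\end{proof}

\subsection{The matrix model}

\begin{Prop}\label{inj}
If $b_i=b_j$, then $a_i=a_j$.
\end{Prop}

\begin{proof}
Embed $A$ into a quantale $Q$. If $\VV$ is $\AL$ or $\RL$, adjoin to $Q$ a new least element $0$, absorbing for the product. The result, again denoted by $Q$, is a quantale containing $A$ as a subalgebra. It has no zero divisors, so $a\bs0=0/a=0$ for all $a\in A$.

Let $I$ be the set of infinite sequences $x=(x_1,x_2,\dots)$ of natural numbers. Let $M$ be the quantale of all $I\times I$ matrices over $Q$, with the entrywise order and the usual product. Its left division is given by
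\[
(X\bs Y)(y,z)\ =\ \bigwedge\nolimits_{x\in I}X(x,y)\bs Y(x,z),
\]
and right division is symmetric.

On diagonal matrices with diagonal entries from $A$, every operation of $\VV$ is computed coordinatewise. This is clear except for divisions. For such $X$ and $Y$, the formula above reduces to $X(y,y)\bs Y(y,z)$. This equals $X(y,y)\bs Y(y,y)$ if $y=z$, and it equals $0$ otherwise, by the choice of $Q$.

Identify binary relations on $I$ with matrices having entries $0$ and $1$. Interpret the generators as follows.
\begin{itemize}
\item $u$ is the map $x\mapsto(0,x_1,x_2,\dots)$, and $s$ is the map $x\mapsto(x_1+1,x_2,\dots)$. Their converses are $v$ and $p$.
\item $G$ is diagonal with $G(x,x)=a_{x_1}$, and $\tau$ is diagonal with $\tau(x,x)=\top$.
\item The entry of $X_{r+1}$ at $((n,x),(n',x'))$ is $X_r(x,x')$ if $n=n'$, and $0$ otherwise.
\item Row $x$ of $N_q$ is constantly $0$ if $(q,(x_1,\dots,x_m))$ is terminating, and constantly $\top$ otherwise.
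\item The generators $0$ and $\top$, if present, are the bounds of $M$.
\end{itemize}
Relations (S0)--(S2) hold by inspection. So does (S3), because $u_2$ and $s_2$ leave $x_1$ unchanged.

The matrices $s_r$, $p_r$ and $v_ru_r$ increment $x_r$, decrement it, and test it for zero. Every non-terminating configuration has a non-terminating successor. Hence (S4) holds.

For (S5), note that $G_r$ is diagonal with entries $a_{x_r}$. So $G_1\circ G_2$ is diagonal with entries $a_{x_1}\circ a_{x_2}$. If $(x_1,x_2,x_3)\in R_\circ$, then $G_1\circ G_2$ and $G_3$ agree in row $x$. Otherwise row $x$ of $N_{q_\circ}$ is constantly $\top$.

We therefore have a homomorphism from $B$ to $M$. It sends $b_n$ to the diagonal matrix with $a_n$ everywhere on the diagonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion follows from Propositions~\ref{hom} and~\ref{inj}. A finitely generated algebra with $\VV$-enumerable word problem is enumerable: list its elements by terms. Conversely, the word problem of a finitely generated subalgebra $m$-reduces to that of the ambient finitely presented algebra, which is $\VV$-enumerable by Folklore~\ref{upper}.
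\end{proof}

\subsection{What the exponential can express}

By a \emph{theory} over a set $X$ of variables we mean a set of $0$-free sequents over $X$ which contains every such sequent derivable from it in $\ACT$.

\begin{Cor}\label{logic}
Let $T$ be a theory over a finite set $X$. Then $T$ is $\Pi^1_1$ iff there is a formula $H$ of $\ACT$, possibly with further variables, such that for all $0$-free sequents over $X$,
\[
(\Gamma\vdash C)\in T\quad\Longleftrightarrow\quad {!}H,\Gamma\vdash C\ \text{ is derivable in }{!}\ACT .
\]
\end{Cor}

\begin{proof}
If such an $H$ exists, $T$ is $\Pi^1_1$ by Folklore~\ref{upper}. Conversely, apply the construction above to $A=\pres{X}{T}$ in $\AL$. For each $x\in X$, choose $n$ with $a_n=x$, and add to the presentation of $B$ the generator $x$ and the relation $x=b_n$. This does not change $B$. Since $A$ embeds into $B$, the consequences of the presentation over $X$ are exactly the members of $T$. Let $H$ be the meet of the formulae $F\bs F'$, taken over all its relations $F\le F'$. Now use the two facts recalled in Section~\ref{sec-calc}.
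\end{proof}

For instance, Corollary~\ref{logic} applies to the $0$-free sequents over $X$ which are true in all language models. If substitutions are allowed, one formula $H$ serves all theories at once.

\begin{Cor}
Each of $\AL$ and $\RL$ contains a finitely presented algebra into which all its enumerable algebras embed. Consequently, there is a single formula $H$ with the following property. For every $\Pi^1_1$ theory $T$, over finitely or countably many variables, there is a computable substitution $\theta$ such that $(\Gamma\vdash C)\in T$ iff ${!}H,\Gamma\theta\vdash C\theta$ is derivable in ${!}\ACT$.
\end{Cor}

\begin{proof}
Let $T_0,T_1,\dots$ be a standard listing of the $\VV$-enumerable sets of inequalities in $x_0,x_1,\dots$, and let $A_e$ be the algebra presented by $T_e$. Every enumerable algebra is presented by its operation tables, so it is isomorphic to some $A_e$.

In $\AL$ and $\RL$ every basic operation sends $(1,1)$ to $1$. Hence the sequences in $\prod_eA_e$ with almost all entries equal to $1$ form a subalgebra $A$. Each $A_e$ embeds into $A$, by filling the other coordinates with $1$. By Folklore~\ref{upper}, $A$ is enumerable, so it embeds into a finitely presented $B$. Obtain $H$ from the presentation of $B$ as before, and let $\theta$ send each variable to the word $b_n$ which represents it.
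\end{proof}

\section{Complexity aspects}\label{sec-comp}

The table shows the known complexity of entailment for three classes of finite sets of hypotheses. Each entry is a completeness result.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}\hline
\textbf{Hypotheses}&\textbf{Kleene algebras}&\textbf{Action lattices}\\\hline
none&PSPACE, see~\cite{Kozen02}&$\Pi^0_1$~\cite{Buszkowski,Palka}\\\hline
star-free&$\Pi^0_2$~\cite{Kozen02}&$\Sigma^0_{\omega^\omega}$~\cite{KPS}\\\hline
arbitrary&$\Pi^1_1$~\cite{Kozen02}&$\Pi^1_1$~\cite{KS}\\\hline
\end{tabular}
\end{center}
In this section we work in $\KK$ and study the gap below the last row. We give an algebraic meaning to the boundary between $\Delta^1_1$ and $\Pi^1_1$. We then show that individual finite sets of hypotheses occupy levels cofinal in the hyperarithmetical hierarchy.

\subsection{Hyperarithmetical word problems}

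An algebra is \emph{simple} if it has exactly two congruences. The next result is the analogue of the Boone--Higman theorem~\cite{BH}, and its easy direction is proved in the classical way.

\begin{Th}\label{BH}
A nontrivial finitely generated $K\in\KK$ has a hyperarithmetical word problem iff it embeds into a simple subalgebra of a finitely presented member of $\KK$.
\end{Th}

\begin{proof}
Suppose $K\subseteq S\subseteq\pres{Y}{H}$ with $S$ simple. Write the generators of $K$ as terms over $Y$. If $f\le g$ holds in $K$, then $H\cup\{f\le g\}$ does not entail $1\le0$. If it fails, then the quotient map onto $\pres{Y}{H\cup\{f\le g\}}$ is not injective on $S$. It is then constant on $S$, so $1\le0$ is entailed. By Folklore~\ref{upper}, both the word problem of $K$ and its complement are $\Pi^1_1$.

Conversely, suppose that the word problem $W$ of $K$ is hyperarithmetical. For $y,b\in K$ put
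\[
C_{y,b}\ :=\ \{x\in K\mid xy\le b\}.
\]
Let $L$ be the complete lattice of all intersections of these sets, with closure operator $\cl$ and least element $\bot$. The maps $L\to L$ which preserve all joins form a quantale $Q$; we write them on the right.

For $k\in K$ define $\hat k$ by $X\hat k:=\cl(Xk)$. Then
\[
X\hat k\subseteq C_{y,b}\quad\Longleftrightarrow\quad X\subseteq C_{ky,b}.
\]
It follows that $\hat k\in Q$ and that $k\mapsto\hat k$ is a homomorphism; for the star we use $*$-continuity of $K$. It is an embedding, since $\cl\{1\}\,\hat k\subseteq C_{1,k'}$ iff $k\le k'$.

Define further elements of $Q$ by
\[
X\alpha_x:=\begin{cases}\bot&\text{if }X=\bot,\\ \cl\{x\}&\text{otherwise,}\end{cases}
\qquad\qquad
X\beta_{y,b}:=\begin{cases}\bot&\text{if }X\subseteq C_{y,b},\\ K&\text{otherwise.}\end{cases}
\]
Let $S$ be the Kleene subalgebra of $Q$ generated by all $\hat k$, $\alpha_x$ and $\beta_{y,b}$. Every member of $L$ is a join of sets $\cl\{x\}$ and a meet of sets $C_{y,b}$. So for $f,g\in S$,
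\begin{equation}\label{sep}
f\not\le g\quad\Longleftrightarrow\quad \cl\{x\}\,g\subseteq C_{y,b}\ \text{ and }\ \cl\{x\}\,f\not\subseteq C_{y,b}\ \text{ for some }x,y,b .
\end{equation}
For such $x,y,b$ we have $\alpha_xg\beta_{y,b}=0$, while $\alpha_xf\beta_{y,b}$ is the top of $Q$. Hence a congruence which identifies two distinct elements identifies the top with $0$, and is total. Thus $S$ is simple.

Each generator of $S$ acts on subsets of $K$ in a way that is arithmetical in $W$. So the sets $\cl\{x\}\,w$, for words $w$ in these generators, are uniformly computable from the $\omega$-th jump $W^{(\omega)}$. By \eqref{words} and \eqref{sep}, the order of $S$, viewed on terms, is arithmetical in $W^{(\omega)}$. Therefore $S$ is enumerable, and Theorem~\ref{main} applies.
\end{proof}

\subsection{Algebras of computably enumerable relations}

For $D\subseteq\NN$, let $\CE(D)\in\KK$ be the algebra of all binary relations on $\NN$ which are computably enumerable in $D$. Its operations are composition, union and reflexive transitive closure.

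\begin{Th}\label{ce}
The algebra $\CE(D)$ is simple and finitely generated, and its word problem is $\Pi^0_2(D)$-complete. It is finitely presented iff $D$ is a $\Pi^0_2$ singleton.
\end{Th}

We start with the generators, all of which are partial functions. Use the pairing bijection $\langle n,x\rangle:=2^n(2x+1)-1$.
\begin{itemize}
\item $u$ and $s$ are the maps $x\mapsto2x$ and $x\mapsto2x+1$, with converses $v$ and $p$. Thus $J_n=us^n$ sends $x$ to $\langle n,x\rangle$.
\item $\sigma$ is the successor function, $\pi$ is its converse, and $\zeta:=\{(0,0)\}$.
\item $E:=\{(\langle n,n\rangle,n)\mid n\in\NN\}$.
\item $T$ and $\bar T$ are the identity relations on $D$ and on its complement.
\end{itemize}
For each of these, put $X_1:=X$ and add the shifts
\[
X_{r+1}\ :=\ \{(\langle n,x\rangle,\langle n,y\rangle)\mid n\in\NN,\ (x,y)\in X_r\}\qquad(1\le r<m).
\]
Here $m\geqslant2$ is a fixed number of counters which suffices for nondeterministic oracle counter programs to compute every relation enumerable in the oracle. We require the input, the oracle queries and the output to use the last counter, and the other counters to be zero at the start and at the end. Let $Y$ be the resulting finite set of generators.

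Code the counters by the number $\langle c_1,\langle c_2,\dots\langle c_{m-1},c_m\rangle\dots\rangle\rangle$. For $r<m$, the instructions on counter $r$ are $s_r$, $p_r$ and $v_ru_r$. Those on the last counter are $\sigma_m$, $\pi_m$, $\zeta_m$, $T_m$ and $\bar T_m$. By Kleene's theorem, the accepting paths of a program are described by a regular expression $f$ in these letters. The program then computes the relation $u^{m-1}fv^{m-1}$.

So $Y$ generates $\CE(D)$. Expressions and programs translate effectively into each other, independently of the oracle. The word problem is therefore equivalent to inclusion between relations enumerable in $D$, which is $\Pi^0_2(D)$-complete.

Put $e_n:=\zeta\sigma^n$ and $\bar e_n:=\pi^n\zeta$. If $(n,k)\in f\setminus g$, then $e_nf\bar e_k=\zeta$ and $e_ng\bar e_k=0$. So every congruence other than equality identifies $\zeta$ with $0$. It then identifies the full relation $\pi^*\zeta\sigma^*$ with $0$. This proves simplicity.

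Suppose that $\CE(D)$ is finitely presented. Changing generators, we may write it as $\pres{Y}{H}$ with $H$ finite. The oracles $D'$ for which the generators of $\CE(D')$ satisfy $H$ form a $\Pi^0_2$ class containing $D$. The set $H$ entails $e_nT=e_n$ for $n\in D$, and $e_n\bar T=e_n$ for $n\notin D$. So this class is $\{D\}$.

It remains to prove the converse.

\begin{Lemm}
If $D$ is a $\Pi^0_2$ singleton, then $\CE(D)$ is finitely presented.
\end{Lemm}

\begin{proof}
Take a program which halts on all inputs with oracle $D$, and with no other oracle. Let $F$ be an expression which, for every oracle, denotes the set of pairs $(n,0)$ such that the program halts on $n$. Let $B$ be presented on $Y$ by (S1), by (S2) for all the shifts in $Y$, and by
\begin{gather}
\sigma\pi=1,\qquad \zeta\oplus\pi\sigma=1,\qquad \zeta\zeta=\zeta,\qquad \zeta\pi=\sigma\zeta=0,\tag{R1}\\
\zeta u=\zeta,\qquad \sigma u=u\sigma\sigma,\qquad s=u\sigma,\tag{R2}\\
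uE\le\zeta,\qquad sE\le\pi_2E\sigma,\qquad 1\le us^*E,\tag{R3}\\
T\oplus\bar T=1,\qquad T\bar T=\bar TT=0,\qquad 1\le F\sigma^*.\tag{R4}
\end{gather}
These relations hold in $\CE(D)$. We show that, conversely, every inequality true in $\CE(D)$ holds in $B$. All computations below take place in $B$.

\smallskip
\emph{Step 1: decomposing the unit.} By (R1), $e_n\bar e_n=\zeta$, $\bar e_ne_n\le1$, and $e_n\bar e_k=0$ for $n\ne k$. By (R3) and Lemma~\ref{stack}(b),
\[
J_0E\le\zeta\qquad\text{and}\qquad J_{n+1}E\le J_n\pi_2E\sigma=\pi J_nE\sigma .
\]
Hence $J_nE\le\bar e_ne_n$ for all $n$. Since $1\le us^*E$, $*$-continuity gives
\begin{equation}\label{ext}
xy\ =\ \sup\nolimits_n\,x\,\bar e_ne_n\,y\qquad\text{for all }x,y\in B.
\end{equation}

\emph{Step 2: generators other than the oracle.} We claim that, for $X\in\{\sigma,\pi,\zeta,u,s,v,p,E\}$, we have $e_nX=e_k$ if $X$ maps $n$ to $k$, and $e_nX=0$ if $X$ is undefined at $n$.

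For $\sigma$, $\pi$ and $\zeta$ this follows from (R1). By (R2), $e_nu=e_{2n}$ and $e_ns=e_{2n+1}$. Then (S1) settles $v$ and $p$. In particular, $e_xJ_n=e_{\langle n,x\rangle}$. So $e_{\langle n,x\rangle}E\le e_x\bar e_ne_n$, which is $0$ for $n\ne x$ and $e_x$ for $n=x$. Finally,
\[
e_x\le e_xus^*E=\sup\nolimits_n e_{\langle n,x\rangle}E=e_{\langle x,x\rangle}E ,
\]
which settles $E$.

\smallskip
\emph{Step 3: words.} Put $t_n:=e_nT\bar e_n$ and $\bar t_n:=e_n\bar T\bar e_n$. Since $T\le1$, we have $e_nT\bar e_k=0$ for $k\ne n$. So \eqref{ext} gives $e_nT=t_ne_n$, and similarly $e_n\bar T=\bar t_ne_n$.

By (R4), $t_n\oplus\bar t_n=\zeta$ and $t_n\bar t_n=\bar t_nt_n=0$. Thus $t_n$ and $\bar t_n$ are complementary elements below the unit $\zeta$ of the semiring $\zeta B\zeta$. Such elements are idempotent and commute with each other. Indeed, if $x$ has complement $\bar x$ and $y\le\zeta$, then $xy=xyx\oplus xy\bar x\le yx$.

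For a finite partial function $\rho$ from $\NN$ to $\{0,1\}$, let $t_\rho$ be the product of $\zeta$, the $t_n$ with $\rho(n)=1$, and the $\bar t_n$ with $\rho(n)=0$. For shifts, Lemma~\ref{stack}(b) gives $e_{\langle n,x\rangle}X_{r+1}=e_xX_rJ_n$. By induction on $r$, and then on the length of a word $w$ over $Y$, we find that for each $n$ one of the following holds:
\begin{itemize}
\item $w$ is undefined at $n$ for every oracle, and $e_nw=0$;
\item there are $\rho$ and $k$ such that $w$ is defined at $n$ exactly for the oracles extending $\rho$, its value there is $k$, and $e_nw=t_\rho e_k$.
\end{itemize}

\emph{Step 4: the oracle.} Suppose $t_\rho\ne0$. For any $n$,
\[
t_\rho=t_\rho e_n\bar e_n\le t_\rho e_nF\sigma^*\bar e_n .
\]
By \eqref{words}, some word $w$ of $F$ has $t_\rho e_nw\ne0$. By Step~3, $\rho$ has a finite extension $\rho'$ such that $t_{\rho'}\ne0$ and the program halts on $n$ with every oracle extending $\rho'$. Doing this for $n=0,1,\dots$ in turn, we obtain an oracle extending $\rho$ with which the program halts on all inputs. This oracle must be $D$.

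So $t_\rho=0$ whenever $\rho$ disagrees with $D$. Since $t_n\oplus\bar t_n=\zeta$, it follows that $t_\rho=\zeta$ whenever $\rho$ agrees with $D$.

\smallskip
By Step~3 and \eqref{words}, for every expression $f$ we now have
\[
e_nf\ =\ \sup\{e_k\mid (n,k)\in f\text{ in }\CE(D)\}.
\]
If $f\le g$ holds in $\CE(D)$, then $e_nf\le e_ng$ for all $n$. By \eqref{ext}, $f\le g$ holds in $B$.
\end{proof}

This completes the proof of Theorem~\ref{ce}. Together with Folklore~\ref{singleton}, it yields:

\begin{Cor}\label{levels}
For each $a\in\mathcal{O}$ there is a finite set of Kleene algebra hypotheses whose set of consequences, in the variables of these hypotheses, is $\Pi^0_2(H_a)$-complete. Every Kleene algebra generated by finitely many hyperarithmetical relations on $\NN$ embeds into a finitely presented simple member of $\KK$.
\end{Cor}

\section{Where the theorem fails}\label{sec-fail}

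\subsection{The constant $0$}

A residuated lattice is \emph{integral} if $1$ is its greatest element. It then belongs to $\AL$, with $x^*=1$ for all $x$.

\begin{Prop}\label{zero}
There is a finitely generated $A\in\AL$ with a least element and a $\Sigma^0_1$ word problem such that no embedding of $A$ into a finitely presented $B\in\AL$ preserves the least element.
\end{Prop}

\begin{proof}
Let $R\subseteq\NN$ be computably enumerable and undecidable. Denote by $\varepsilon_n$ the inequality
\[
s^{n+1}\bs a\ \le\ (s^n\bs a)\oplus s .
\]
Let $A$ be the integral residuated lattice with least element $0$ presented by the generators $s,a$ and the relations $\varepsilon_n$ for $n\in R$. Its word problem is $\Sigma^0_1$.

Consider the integral quantale of ideals of the free commutative monoid on $s,g_0,g_1,\dots$. Interpret $s$ by its principal ideal, and $a$ by the ideal generated by the monomials $s^{n+1}g_n$ with $n\notin R$. A monomial not divisible by $s$ lies in $s^k\bs a$ iff it is divisible by some $g_n$ with $n\notin R$ and $n<k$. So in this model $\varepsilon_n$ holds iff $n\in R$. Hence the same is true in $A$, whose word problem is therefore undecidable.

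If $0$ is the least element of $B$, then $0\bs0=1$ is its greatest element. So $B$ is integral, and it is finitely presented as an integral residuated lattice. This variety has the finite embeddability property~\cite{BvA}, so the word problem of $B$ is decidable. Then so is that of $A$, a contradiction.
\end{proof}

\subsection{Exchange}

Let $\AL_c$ and $\RL_c$ be the classes of commutative members of $\AL$ and $\RL$. Finite presentations are now taken within these classes. They can still simulate counter machines~\cite{LMSS,Kuznetsov}. Nevertheless:

\begin{Th}\label{comm}
Some finitely generated algebra in $\AL_c$ with a $\Pi^1_1$ word problem embeds into no finitely presented member of $\AL_c$. The same holds for $\RL_c$ and $\Sigma^0_1$.
\end{Th}

We treat $\AL_c$; for $\RL_c$, omit the star throughout. Write $x\multimap y$ for the two divisions, which now coincide.

Let $B=\pres{Y}{H}$ be finitely presented. We may assume that all hypotheses have the form $1\le h$. Let $\Phi$ be the set of subformulae of these formulae $h$, and let $d:=|\Phi|$. Consider the $0$-free rules of $\ACT$ with multisets as antecedents, with identity axioms for variables only, and without cut. For each hypothesis add the rule
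\[
\frac{\Gamma,h\vdash C}{\Gamma\vdash C}\ (h).
\]

\begin{Lemm}\label{cutfree}
A sequent over $Y$ is true in $B$ iff it is derivable in this calculus.
\end{Lemm}

\begin{proof}
Soundness is clear. For completeness we use the phase-semantic argument of~\cite{OT}. Call a set of multisets \emph{closed} if it is an intersection of sets of the form $\{\Pi\mid\Gamma,\Pi\vdash C\text{ is derivable}\}$. The closed sets form a commutative quantale. Interpret a variable $y$ by $\{\Pi\mid\Pi\vdash y\text{ is derivable}\}$, and write $[A]$ for the value of $A$.

By induction on $A$, we have $A\in[A]$, and $\Pi\vdash A$ is derivable for all $\Pi\in[A]$. The cases other than the star are as in~\cite{OT}. The set $[A^*]$ is the closure of $\bigcup_n[A]^n$. It contains all the multisets $A^n$, and hence $A^*$, by the $\omega$-rule. The second claim for $A^*$ follows from the right rule.

By the rule $(h)$, every closed set containing $h$ contains the empty multiset. So the model satisfies $H$. If $\Gamma\vdash C$ is true in $B$, it is true in this model. Then $\Gamma\in[C]$, and the sequent is derivable.
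\end{proof}

The next proposition says that $B$ cannot contain more than $d$ independent invertible elements.

\begin{Prop}\label{rank}
Let $u_0,\dots,u_d\in B$ be invertible, and let $w\in B$. Suppose that $u_0^{k_0}\cdots u_d^{k_d}\le w$ for all nonzero $k\in\mathbb{Z}^{d+1}$. Then $1\le w$.
\end{Prop}

\begin{proof}
Suppose $1\not\le w$. By Zorn's lemma there is a maximal submonoid $\mathcal{F}$ of $\{x\mid x\le1\}$ which has no element below $w$. By maximality, if $y\le1$ and $y\notin\mathcal{F}$, then $fy^i\le w$ for some $f\in\mathcal{F}$ and some $i$. Hence, for $x\in\mathcal{F}$ and $y,z\le1$:
\begin{enumerate}
\item[a.] if $x^j\le y$ for some $j\geqslant1$, then $y\in\mathcal{F}$;
\item[b.] if $x\le y\oplus z$, then $y\in\mathcal{F}$ or $z\in\mathcal{F}$.
\end{enumerate}
For (a), note that $fy^i\le w$ implies $fx^{ij}\le w$. For (b), note that $fy^i\le w$ and $f'z^j\le w$ imply $ff'x^{i+j}\le w$.

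Write $|\Gamma|$ for the product of the multiset $\Gamma$ in $B$. We claim that for every invertible $u$ there are multisets $\Gamma,\Delta$ over $\Phi$ with
\begin{equation}\label{split}
|\Gamma|\le u,\qquad|\Delta|\le u^{-1},\qquad|\Gamma|\,|\Delta|\in\mathcal{F}.
\end{equation}
Let $U$ and $V$ be formulae denoting $u$ and $u^{-1}$. By Lemma~\ref{cutfree}, $\vdash U\otimes V$ has a derivation. We climb it through sequents $\Theta\vdash U\otimes V$, where $\Theta$ is a multiset over $\Phi$ and $|\Theta|\in\mathcal{F}$. The root is of this form. By soundness, every sequent in the derivation with succedent $U\otimes V$ satisfies $|\Theta|\le1$. Consider the rule which yields the current sequent.
\begin{itemize}
\item For $(h)$ and the left rules for $1$, $\otimes$ and $\meet$, the value of the antecedent does not decrease on passing to the premise. The same holds for the main premise of the left rule for $\multimap$, since its other premise is true in $B$. Apply (a).
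\item For the left rule for $\oplus$, one of the two premises will do, by (b).
\item For the $\omega$-rule, write $|\Theta|=x=yr^*$, where $y$ is the value of the context. Since $r^*r^*=r^*$ and $x\le1$, we have $x^2=yx\le y$. By (a), we may pass to the premise with $n=0$.
\end{itemize}
The derivation is well-founded, so we eventually meet the right rule for $\otimes$. Its premises give \eqref{split}.

Choose $\Gamma_i,\Delta_i$ as in \eqref{split} for each $u_i$. The $d+1$ multisets $\Gamma_i$ are vectors in $\NN^d$, so they are linearly dependent. Hence there are distinct $k,l\in\NN^{d+1}$ with $\prod_i|\Gamma_i|^{k_i}=\prod_i|\Gamma_i|^{l_i}$. Then
\[
\prod\nolimits_i\bigl(|\Gamma_i|\,|\Delta_i|\bigr)^{k_i}
\ =\ \prod\nolimits_i|\Gamma_i|^{l_i}|\Delta_i|^{k_i}
\ \le\ \prod\nolimits_iu_i^{\,l_i-k_i}\ \le\ w .
\]
The left-hand side belongs to $\mathcal{F}$, a contradiction.
\end{proof}

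\begin{proof}[Proof of Theorem~\ref{comm}]
Take generators $e,s,a,w$, and put
\[
U_n:=e\meet(s^n\multimap a),\qquad V_n:=U_n\multimap1 .
\]
Let $A$ be presented by the relations $1\le U_nV_n$, for all $n$, and $\prod_nU_n^{k_n}V_n^{l_n}\le w$, for all distinct finitely supported sequences $k,l$ of natural numbers. This set of relations is computable. As in Folklore~\ref{upper}, the word problem of $A$ is $\Pi^1_1$, and it is $\Sigma^0_1$ in the star-free case. Each $U_n$ is invertible in $A$, with inverse $V_n$.

Consider the quantale of all subsets of the free abelian group on $s,g_0,g_1,\dots$. Interpret $s$ by $\{s\}$, $a$ by $\{s^ng_n\mid n\in\NN\}$, $e$ by the subgroup generated by the $g_n$, and $w$ by the set of all non-identity elements. Then $U_n=\{g_n\}$ and $V_n=\{g_n^{-1}\}$. All the relations hold, while $1\le w$ fails. So $1\not\le w$ in $A$.

By Proposition~\ref{rank}, every homomorphism from $A$ to a finitely presented commutative algebra makes $1\le w$ true. It therefore cannot be injective.
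\end{proof}

By Theorem~\ref{main}, the same algebra $A$ does embed into a finitely presented non-commutative algebra. So there are computably axiomatized commutative theories for which a finite conservative axiomatization exists, but only if exchange is given up.

\section{Conclusion and future work}\label{sec-concl}

For $0$-free theories in finitely many variables, the complexity bound for ${!}\ACT$ is also an exact description of its expressive power. Such a theory is a conservative part of a finitely axiomatized one precisely when it is $\Pi^1_1$. The corresponding statement holds for $*$-continuous Kleene algebras and, at the level $\Sigma^0_1$, for the multiplicative-additive Lambek calculus. For the commutative residuated systems it is false.

We leave three questions open. First, our matrix model relies on completions, so it does not cover Kleene algebras and action lattices in which the star is only required to satisfy the induction axioms. Does Higman's theorem hold for these finitely axiomatized classes? Second, can the simple algebra in Theorem~\ref{BH} itself be chosen finitely presented? This is the analogue of the Boone--Higman conjecture, and Corollary~\ref{levels} confirms it only for algebras generated by hyperarithmetical relations. Third, which commutative algebras do embed into finitely presented commutative ones? Proposition~\ref{rank} gives a necessary condition in the residuated case, but we know no characterization.

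\end{document}
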